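\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\rd}{\,\mathrm{d}}
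\newcommand{\ep}{\varepsilon}
\newcommand{\mf}{\mu^{\flat}}
\DeclareMathOperator{\tr}{Tr}

\title{On the convergence of the Benamou--Brenier algorithm\\ for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The augmented Lagrangian algorithm of Benamou and Brenier is the standard solver for dynamic optimal transport, but its convergence theory has required a square-integrable saddle point. In this work, we prove that the averaged iterates of the unmodified algorithm, with any fixed penalty, converge to the set of geodesics for arbitrary initial and final measures. The result covers the $2$-Wasserstein distance, the Wasserstein--Fisher--Rao distance, and the matricial interpolation distance. We also determine the sharp rate. After $k$ steps in dimension $d$, the worst-case error in the $2$-Wasserstein cost has order $k^{-2/3}$, $k^{-1/2}\log k$, and $k^{-1/d}$ for $d=1$, $d=2$, and $d\ge3$, respectively. For the unbalanced models, it has order $k^{-1/\max\{d,4\}}$. For the $2$-Wasserstein distance in the plane, the iterates converge without averaging. Finally, for the finite element scheme of Li and Zou on uniform periodic meshes, the averaged iterates converge with no relation between the number of iterations and the mesh size.
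\end{abstract}

\section{Introduction}

Benamou and Brenier \cite{BB} wrote the quadratic optimal transport (OT) problem as the minimization of a convex action under the continuity equation, and they solved it by an augmented Lagrangian algorithm. Both the formulation and the algorithm have since been adapted to many other models. A source term in the continuity equation leads to the Wasserstein--Fisher--Rao (WFR) distance between measures of different masses \cite{CPSV,KMV,LMS}. For matrix-valued measures, Chen et al.\ \cite{CGT} introduced the matricial interpolation distance, and Brenier and Vorotnikov \cite{BV} the Kantorovich--Bures distance. Li and Zou \cite{LZ1} unified these models as weighted Wasserstein--Bures distances. We refer to \cite{PPO,BC,LCCS} for variants of the algorithm and for applications to mean field games and to surfaces.

A computation with such a model involves two limits: the mesh is refined, and the number of iterations grows. The first is by now well studied. Lavenant \cite{Lav} proved that discrete minimizers converge for arbitrary measures in the $2$-Wasserstein case. Li and Zou \cite{LZ2} extended his framework to unbalanced and matrix-valued models, and error estimates were obtained in \cite{NT,IL}. These works assume that the discrete problem is solved exactly. Its efficient solution is the question left at the end of \cite{LZ2}.

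Much less is known about the second limit. On a fixed mesh the algorithm converges by general theory \cite{EB}, and rates of order $1/k$ are available for it and for related methods \cite{HY,HOT}. The constants in these bounds contain the Euclidean distance from the starting point to a solution. For singular data, this distance blows up under mesh refinement. At the continuous level, convergence was proved by Guittet \cite{Gui} for regular positive densities, and by Hug et al.\ \cite{HMP} for square-integrable densities that may vanish. Both proofs construct a saddle point in a Hilbert space. As Lavenant \cite{Lav} points out, this leaves out the natural setting of positive measures. The geodesic between two Dirac masses is not a function, and not even the first iterate of the algorithm is square-integrable.

In this work, we remove all regularity assumptions on the data and find the exact speed of convergence. Let
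\begin{equation}\label{eq:rates}
\omega(k):=\begin{cases}k^{-2/3},&d=1,\\ k^{-1/2}\log(1+k),&d=2,\\ k^{-1/d},&d\ge3,\end{cases}
\qquad
\gamma(k):=\begin{cases}\omega(k)&\text{for the $2$-Wasserstein distance},\\ k^{-1/\max\{d,4\}}&\text{for the unbalanced models}.\end{cases}
\end{equation}
Here the unbalanced models are the WFR and the matricial interpolation distances. Theorem \ref{thm:main} shows that, for arbitrary measures and any fixed penalty, the average of the first $k$ iterates gives the transport cost up to an error $O(\gamma(k))$. These averages accumulate only at geodesics. The iterates themselves do so along a set of indices of density one, and along the full sequence for the $2$-Wasserstein distance with $d\le2$. Theorem \ref{thm:sharp} shows that $\gamma(k)$ cannot be improved in any dimension, including the logarithm for $d=2$. Theorem \ref{thm:discrete} treats the two limits together for the scheme of \cite{LZ2} on uniform periodic meshes. It implies that the number of iterations needed for a given accuracy stays bounded as the mesh is refined.

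The proof starts from the observation that all iterates differ by square-integrable fields from a single singular field, the harmonic lift of the data. We then compare the iterates with approximate minimizers in this affine space. The closest earlier work is by Jacobs et al.\ \cite{JLLO}, who used such a comparison to obtain grid-independent rates for a primal-dual method for the $1$-Wasserstein distance and for total variation denoising. Related ideas appear in \cite{Chi} for gradient methods on measures, and in \cite{RLY} for splitting methods on problems without solutions. In our case the harmonic lift can have infinite action, so it is not clear that the affine space contains any admissible curve. We construct nearly optimal ones by writing the lift as a heat flow run for a random time, and truncating that time at a suitable scale. The resulting boundary layers are joined by a geodesic smoothed at a variable scale. This step uses the Bakry--Ledoux inequality \cite{BL}, in the spirit of Kuwada \cite{Kuw}.

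The paper is laid out as follows. Section \ref{sec:model} presents the models, the algorithm, and the regularization result, Proposition \ref{prop:reg}. Section \ref{sec:abstract} develops an abstract framework and proves the main theorem. The fully discrete algorithm is studied in Section \ref{sec:scheme}, and the lower bounds are proved in Section \ref{sec:sharp}. The two appendices contain the constructions of approximate minimizers.

\section{Transport distances and the Benamou--Brenier algorithm}\label{sec:model}

In this section, we recall the models in the form given in \cite{LZ1}, describe the algorithm, and state two approximation results. We begin with notation.

\begin{itemize}\setlength\itemsep{0pt}
\item $\Sn$ and $\Sn_+$ denote the symmetric and the positive semi-definite $n\times n$ matrices, ordered by $\preceq$. Matrices carry the Frobenius product $a\cdot b$ and norm $|a|$. We write $a^\dag$ for the pseudoinverse and $[a,b]=ab-ba$.
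\item $\Omega$ is the spatial domain and $Q:=[0,1]\times\Omega$. The bracket $\ip{\cdot,\cdot}$ is the integral of the Frobenius product, and $\norm{\cdot}$ is the $L^2$-norm, over $Q$ or $\Omega$ according to context. Integrable functions are identified with measures.
\item The data $\sG_0,\sG_1$ are finite $\Sn_+$-valued Radon measures on $\Omega$.
\item We write $x\lesssim y$ if $x\le Cy$, where $C$ depends only on $\Omega$, the model parameters, the penalty $r$, and an upper bound for the masses $\tr\sG_i(\Omega)$.
\end{itemize}

Given $\beta\ge0$ and $L_1,\dots,L_m\in\Sn$ with $m\ge0$, we define, for $\Sn$-valued functions $\Phi$,
\[
\sD_0^*\Phi:=\big([L_1,\Phi],\dots,[L_m,\Phi],\sqrt\beta\,\Phi\big),\qquad
\sD^*\Phi:=(\partial_1\Phi,\dots,\partial_d\Phi,\sD_0^*\Phi),\qquad
\sB\Phi:=(\partial_t\Phi,\sD^*\Phi).
\]
Thus $\sB\Phi$ takes values in $\XX:=\Sn\times\R^{n\times(d+m+1)n}$. We work under the following assumptions.

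\begin{enumerate}[label=\textbf{C.\arabic*},ref=C.\arabic*]\setlength\itemsep{0pt}
\item\label{C1} $\Omega$ is the torus $\mathbb T^d=\R^d/\mathbb Z^d$, or a compact convex subset of $\R^d$ with nonempty interior and smooth boundary.
\item\label{C2} Either $n=1$, $\beta=0$, and $\sG_0(\Omega)=\sG_1(\Omega)>0$ (the \emph{balanced case}), or $\beta>0$ (the \emph{unbalanced case}).
\end{enumerate}

For $(G,q)\in\XX$, let $J(G,q):=\frac12q\cdot G^\dag q$ if $G\succeq0$ and ${\rm Ran}\,q\subset{\rm Ran}\,G$, and $J(G,q):=+\infty$ otherwise. By \cite[Proposition 3.1]{LZ1}, $J$ is the support function of
\[
\OO:=\big\{(a,b)\in\XX\,;\ a+\tfrac12bb^{\rm T}\preceq0\big\}.
\]
It is therefore sublinear, lower semicontinuous, and nonincreasing in $G$. Moreover,
\begin{equation}\label{eq:qbound}
|q|^2\le2\,\tr G\;J(G,q)\qquad\text{whenever }J(G,q)<\infty .
\end{equation}
The \emph{action} of an $\XX$-valued measure $\mu$ is $\JJ(\mu):=\int_QJ(\mathrm d\mu/\mathrm d|\mu|)\rd|\mu|$, and $\JJ_\Omega$ denotes the same integral over $\Omega$. Equivalently, $\JJ(\mu)$ is the supremum of $\ip{\mu,p}$ over $p\in C(Q,\OO)$. Let $\CE$ be the set of solutions of the \emph{continuity equation}
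\begin{equation}\label{eq:ce}
\ip{\mu,\sB\Phi}=F(\Phi):=\ip{\sG_1,\Phi_1}-\ip{\sG_0,\Phi_0},\qquad\forall\,\Phi\in C^1(Q,\Sn).
\end{equation}
We call $\Phi\in C^1(Q,\Sn)$ a \emph{subsolution} if $\sB\Phi$ takes values in $\OO$, and a \emph{strict subsolution} if it takes values in the interior of $\OO$. The transport problem and its dual read
\begin{equation}\label{eq:P}\tag{$\mathcal P$}
W:=\min_{\mu\in\CE}\JJ(\mu)=\sup\{F(\Phi)\,;\ \Phi\text{ is a subsolution}\}.
\end{equation}
The minimizers are called \emph{geodesics}. We have $W\lesssim1$, and each geodesic is a curve $\mu_t^*=(\sG^*_t,\mathsf q^*_t)$ with
\begin{equation}\label{eq:geo}
\JJ_\Omega(\mu_t^*)=W,\qquad\tr\sG_t^*(\Omega)\lesssim1\qquad\text{for a.e. }t .
\end{equation}
For these facts, see \cite{Vil} in the balanced case and \cite[Sections 3--5]{LZ1} in the unbalanced case. The proofs are the same on the torus.

\begin{remark}
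In the balanced case, $2W$ is the squared $2$-Wasserstein distance. For $n=1$ and $\beta>0$, $W$ is the squared WFR distance, and the last block of $q$ is the source term divided by $\sqrt\beta$. For $n>1$, we obtain the matricial interpolation distance of \cite{CGT} for real matrices, up to normalization.
\end{remark}

We now recall the algorithm of \cite{BB}. Fix $r>0$ and set $\mu^0=p^0=0$. For $k\ge0$:
\begin{equation}\label{eq:alg}
\begin{aligned}
&\text{find $\Phi^{k+1}\in W^{1,1}(Q,\Sn)$ such that }\ \mu^k+r(\sB\Phi^{k+1}-p^k)\in\CE,\\
&p^{k+1}={\rm Proj}_{\OO}\big(\sB\Phi^{k+1}+\mu^k/r\big)\quad\text{pointwise},\\
&\mu^{k+1}=\mu^k+r(\sB\Phi^{k+1}-p^{k+1}).
\end{aligned}
\end{equation}
The first step is a linear elliptic Neumann problem on $Q$ with measures as boundary data. We write $\bar\mu^k:=k^{-1}\sum_{j=1}^k\mu^j$, and use the bar in the same way for other sequences.

\begin{proposition}\label{prop:reg}
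Suppose that \eqref{C1} and \eqref{C2} hold.
\begin{enumerate}
\item There is a unique $\mf\in\CE$ of the form $\mf=\sB\Phi$ with $\Phi\in W^{1,1}(Q,\Sn)$. For $0<\delta<1/2$, it satisfies
\begin{equation}\label{eq:liftL2}
\int_\delta^{1-\delta}\norm{\mf_t}^2\rd t\lesssim\int_\delta^1t^{-d}\rd t .
\end{equation}
\item For every $\lambda\ge1$, there is $\hat\mu\in\CE\cap L^1(Q,\XX)$ such that
\begin{equation}\label{eq:reg}
\JJ(\hat\mu)-W\lesssim\omega(\lambda),\qquad\norm{\hat\mu-\mf}^2\lesssim\lambda\,\omega(\lambda).
\end{equation}
\end{enumerate}
\end{proposition}

\noindent We call $\mf$ the \emph{harmonic lift} of the data. This proposition is the main step of the analysis, and we prove it in Appendix \ref{app:A}.

\begin{remark}
Consider the balanced case with $\sG_0=\delta_0$ on the torus. Near the origin, $\mf$ behaves like $c\,(t,x)/(t^2+|x|^2)^{(d+1)/2}$, which is not square-integrable. Its action is also infinite, since for small $x\ne0$ the density is $O(t)$ while the momentum does not vanish at $t=0$. The curve $\hat\mu$ has to keep the first singularity and remove the second.
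\end{remark}

We also need approximate solutions of the dual problem.

\begin{lemma}\label{lem:dual}
For $0<\ep\le1/4$, there is a strict subsolution $\Phi$ with $W-F(\Phi)\lesssim\ep$, such that $\norm{\sB\Phi}^2\lesssim1$ in the balanced case and $\norm{\sB\Phi}^2\lesssim\ep^{-3}$ in the unbalanced case.
\end{lemma}

\begin{proof}
The function $-tI/(1+\beta)$ is a strict subsolution. By taking a convex combination with it, we may ignore strictness. In the balanced case, the Hopf--Lax evolution of a Kantorovich potential is optimal and has Lipschitz constant $\lesssim1$ \cite{Vil}. It suffices to mollify it.

Let $\beta>0$, and let $\Psi$ be a subsolution with $F(\Psi)\ge W-\ep$. For a unit vector $v$, the function $\psi=v\cdot\Psi v$ satisfies $\partial_t\psi+\beta\psi^2/2\le0$. Hence $\Psi$ is nonincreasing in time, and
\[
-\frac{2}{\beta(1-t)}I\preceq\Psi_t\preceq\frac2{\beta t}I .
\]
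Set $\kappa=1-3\ep$ and $\Phi_t:=\kappa\ep^{-1}\int_\ep^{2\ep}\Psi_{\theta+\kappa t}\rd\theta$. This is a subsolution by scaling and convexity. By monotonicity, $F(\Phi)\ge\kappa F(\Psi)$. We have $|\Phi|\lesssim\ep^{-1}$ and $|\partial_t\Phi|\lesssim\ep^{-2}$. Since $\partial_t\Phi\preceq0$, also $\int_0^1|\partial_t\Phi|\rd t\lesssim\ep^{-1}$. It follows that $\norm{\partial_t\Phi}^2\lesssim\ep^{-3}$ and $\norm{\sD^*\Phi}^2\le-2\int_Q\tr\partial_t\Phi\lesssim\ep^{-1}$.
\end{proof}

\section{Abstract convergence framework}\label{sec:abstract}

In this section, we first study the Douglas--Rachford form \cite{EB} of the algorithm on an affine space, without assuming that a solution exists. We then prove the main result, Theorem \ref{thm:main}. The same framework will serve for the discrete problem in Section \ref{sec:scheme}.

\subsection{Splitting without a saddle point}

Let $\HH$ be a Hilbert space, $\VV$ a closed subspace, and $\Pi$ the orthogonal projection onto $\VV^\perp$. Let $\mf+\HH$ be an affine space modelled on $\HH$, and let $\JJ$ be a proper, convex, lower semicontinuous functional on it. For $z\in\mf+\HH$, we define
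\begin{equation}\label{eq:T}
\begin{gathered}
\mu(z):=\operatorname*{arg\,min}_{\mu}\Big\{\JJ(\mu)+\frac{\norm{\mu-z}^2}{2r}\Big\},\qquad p(z):=\frac{z-\mu(z)}r\in\partial\JJ(\mu(z)),\\
e(z):=\Pi(\mu(z)-\mf),\qquad\eta(z):=e(z)+r(I-\Pi)p(z),\qquad\TT z:=z-\eta(z).
\end{gathered}
\end{equation}
The iteration is $z^1=\mf$ and $z^{k+1}=\TT z^k$. We write $\mu^k,p^k,e^k,\eta^k$ for the values of these maps at $z^k$. Note that $\norm{e^k}$ is the distance from $\mu^k$ to the constraint set $\mf+\VV$.

\begin{definition}
A \emph{competitor} is a point $\hat\mu\in\mf+\VV$ with $\JJ(\hat\mu)<\infty$. A \emph{certificate} is a pair $(w,f)\in\VV^\perp\times\R$ such that $\JJ(\mu)\ge f+\ip{w,\mu-\mf}$ for all $\mu\in\mf+\HH$. Given both, we set $\hat z:=\hat\mu+rw$ and
\[
E_\lambda:=\JJ(\hat\mu)-f+\frac{\norm{\hat\mu-\mf}^2+r^2\norm w^2}{2r\lambda},\qquad\lambda>0 .
\]
\end{definition}

We always have $\JJ(\hat\mu)\ge f$, and the numerator above equals $\norm{z^1-\hat z}^2$. The first two parts of the next theorem adapt the usual ergodic estimate \cite{HY} to approximate solutions.

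\begin{theorem}\label{thm:abs}
For any competitor, any certificate, and any $k\ge1$, the following hold.
\begin{enumerate}
\item $f-4E_k\le\JJ(\bar\mu^k)\le k^{-1}\sum_{j=1}^k\JJ(\mu^j)\le\JJ(\hat\mu)+E_k$.
\item $\norm{z^j-\hat z}^2\le2rkE_k$ for $j\le k+1$. Moreover, $\norm{\bar e^k}^2\le8rE_k/k$ and $\norm{\bar\mu^k-\mf}^2\le16rkE_k$.
\item $\norm{e^k}^2\le\norm{\eta^k}^2\le8rE_{\sqrt k}/\sqrt k$, and
\[
f-\norm w\norm{\eta^k}\le\JJ(\mu^k)\le\JJ(\hat\mu)+\norm{\eta^k}\sqrt{8kE_k/r}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We drop the argument $z$. Since $z-\hat z=(\mu-\hat\mu)+r(p-w)$ and $\Pi(\mu-\hat\mu)=e$, we have
\begin{equation}\label{eq:id}
\ip{\eta,z-\hat z}=\norm\eta^2+r\big(\ip{p,\mu-\hat\mu}-\ip{e,w}\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:descent}
\norm{z-\hat z}^2-\norm{\TT z-\hat z}^2=\norm\eta^2+2r\big(\ip{p,\mu-\hat\mu}-\ip{e,w}\big).
\end{equation}
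These identities hold for every $w\in\VV^\perp$. We also have $\ip{p,\mu-\hat\mu}\ge\JJ(\mu)-\JJ(\hat\mu)$. Summing \eqref{eq:descent} with $w$ replaced by $0$ gives
\begin{equation}\label{eq:sum}
\norm{z^{k+1}-\hat\mu}^2+2r\sum_{j=1}^k\big(\JJ(\mu^j)-\JJ(\hat\mu)\big)\le\norm{\mf-\hat\mu}^2 .
\end{equation}
With convexity, this proves the upper bounds in part 1.

For a certificate, the bracket in \eqref{eq:descent} is at least $f-\JJ(\hat\mu)$. Summing gives the first bound in part 2, and hence $\norm{z^j-z^1}^2\le8rkE_k$ for $j\le k+1$. The other two bounds follow from
\[
k\bar e^k=\Pi(z^1-z^{k+1}),\qquad(I-\Pi)(\mu^j-\mf)=(I-\Pi)(z^{j+1}-z^1).
\]
Since $\norm w^2\le2kE_k/r$, we obtain $\JJ(\bar\mu^k)\ge f+\ip{w,\bar e^k}\ge f-4E_k$.

We turn to part 3. The computation leading to \eqref{eq:id}, applied to two points $z,z'$, gives
$\ip{\eta-\eta',z-z'}=\norm{\eta-\eta'}^2+r\ip{p-p',\mu-\mu'}$. The last term is nonnegative, so
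\begin{equation}\label{eq:firm}
\norm{\TT z-\TT z'}^2+\norm{\eta-\eta'}^2\le\norm{z-z'}^2 .
\end{equation}
In particular, $\norm\eta$ does not increase along an orbit of $\TT$. Let $\lambda=\sqrt k$, and let $y$ be the fixed point of the contraction $z\mapsto(z^1+\lambda\TT z)/(1+\lambda)$. Then $\eta(y)=(z^1-y)/\lambda$. By \eqref{eq:id},
\[
\norm{z^1-\hat z}^2-\norm{z^1-y}^2\ge2\ip{z^1-y,y-\hat z}\ge-2r\lambda\big(\JJ(\hat\mu)-f\big),
\]
so $\norm{z^1-y}^2\le2r\lambda E_\lambda$. Summing \eqref{eq:firm} along the orbits of $z^1$ and $y$, we find $j\le k$ with $\norm{\eta^j-\eta(\TT^{j-1}y)}\le\norm{z^1-y}/\sqrt k$. Therefore,
\[
\norm{\eta^k}\le\norm{\eta^j}\le\frac{\norm{z^1-y}}{\sqrt k}+\norm{\eta(y)}=\frac{2\norm{z^1-y}}{\sqrt k},
\]
which is the bound on $\eta^k$. The lower bound on $\JJ(\mu^k)$ follows from the definition of a certificate. Finally, \eqref{eq:id} with $w$ replaced by $0$ gives $r(\JJ(\mu^k)-\JJ(\hat\mu))\le\norm{\eta^k}\norm{z^k-\hat\mu}$, and $\norm{z^k-\hat\mu}\le\norm{z^k-\hat z}+r\norm w\le\sqrt{8rkE_k}$.
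\end{proof}

\subsection{Convergence analysis}

We now return to \eqref{eq:alg}. We say that a sequence of measures \emph{converges to the set of geodesics} if it is bounded in total variation and all its weak* cluster points minimize \eqref{eq:P}. When the geodesic is unique, this is weak* convergence to it.

\begin{theorem}\label{thm:main}
Suppose that \eqref{C1} and \eqref{C2} hold, with no further assumption on $\sG_0,\sG_1$, and let $r>0$. Then the iterates $(\mu^k,p^k)$ of \eqref{eq:alg} are well defined, and the following hold.
\begin{enumerate}
\item The averages $\bar\mu^k$ converge to the set of geodesics, and
\begin{equation}\label{eq:main}
|\JJ(\bar\mu^k)-W|\lesssim\gamma(k),\qquad\inf_{\mu\in\CE}\norm{\bar\mu^k-\mu}\lesssim\sqrt{\gamma(k)/k}.
\end{equation}
\item Along a set of indices of natural density one, $\mu^k$ converges to the set of geodesics and $\JJ(\mu^k)\to W$.
\item In the balanced case with $d\le2$, the whole sequence $\mu^k$ converges to the set of geodesics. The error $|\JJ(\mu^k)-W|$ is $O(k^{-1/4})$ for $d=1$ and $O(k^{-1/8}\log k)$ for $d=2$.
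\end{enumerate}
\end{theorem}

For the proof, we take $\HH=L^2(Q,\XX)$ and $\VV^\perp=\sB H^1(Q,\Sn)$, which is closed. We let $\mf$ be the harmonic lift. Then $\mf+\VV=\CE\cap(\mf+\HH)$. For $\mu\in\mf+\HH$ and $e=\Pi(\mu-\mf)$, we have
\begin{equation}\label{eq:resid}
\ip{\mu,\sB\Phi}=F(\Phi)+\ip{e,\sB\Phi}
\end{equation}
for all $C^1$ functions $\Phi$, and by approximation for all Lipschitz ones. We need the following lemma.

\begin{lemma}\label{lem:compact}
Let $\mu_j\in\mf+\HH$ satisfy $\norm{\Pi(\mu_j-\mf)}\to0$ and $\limsup_j\JJ(\mu_j)\le W$. Then $\mu_j$ converges to the set of geodesics.
\end{lemma}

\begin{proof}
Write $\mu_j=(G_j,q_j)$. Taking $\Phi=(t-1)I$ in \eqref{eq:resid} gives $\int_Q\tr G_j\lesssim1+\int_Q|q_j|$ for large $j$. By \eqref{eq:qbound}, $(\int_Q|q_j|)^2\le2\JJ(\mu_j)\int_Q\tr G_j$. Hence $\mu_j$ is bounded in $L^1$. Its cluster points lie in $\CE$ by \eqref{eq:resid}, and have action at most $W$ by lower semicontinuity.
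\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The action is convex and lower semicontinuous on $\mf+\HH$, and it is proper by Proposition \ref{prop:reg}. For $z\in\mf+\HH$, the pointwise minimizer of $J(\mu)+|\mu-z|^2/(2r)$ is $\mu=z-r\,{\rm Proj}_\OO(z/r)$. The minimum is at most $J(\hat\mu)+|\hat\mu-z|^2/(2r)$, which is integrable for any competitor $\hat\mu$. Therefore $p(z)={\rm Proj}_\OO(z/r)\in\HH$.

By the uniqueness in Proposition \ref{prop:reg}, the first step of \eqref{eq:alg} determines $\sB\Phi^{k+1}$ whenever it has a solution. For $k=0$, it gives $r\sB\Phi^1=\mf$. If $\mu^k\in\mf+\HH$ and $p^k\in\HH$, it is solved by $r\sB\Phi^{k+1}=-\Pi(\mu^k-\mf-rp^k)$. By induction, \eqref{eq:alg} is well defined and coincides with the iteration \eqref{eq:T}, with $z^k=\mu^k+rp^k$.

Every subsolution $\Phi$ yields a certificate $(\sB\Phi,F(\Phi))$, because $\JJ(\mu)\ge\ip{\mu,\sB\Phi}$. Given $\lambda\ge1$, we take the competitor from Proposition \ref{prop:reg} and the subsolution from Lemma \ref{lem:dual}. We choose $\ep=1/(4\lambda)$ in the balanced case and $\ep=\lambda^{-1/4}/4$ otherwise. Then
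\[
f\le W\le\JJ(\hat\mu),\qquad E_\lambda\lesssim\gamma(\lambda).
\]
Part 1 follows from Theorem \ref{thm:abs} with $\lambda=k$ and from Lemma \ref{lem:compact}.

Theorem \ref{thm:abs}(3) shows that $\eta^k\to0$, and that $\liminf_k\JJ(\mu^k)\ge f$ for every certificate. Hence $\liminf_k\JJ(\mu^k)\ge W$. Together with Theorem \ref{thm:abs}(1), this gives $k^{-1}\sum_{j\le k}|\JJ(\mu^j)-W|\to0$. Thus $\JJ(\mu^k)\to W$ along a set of density one, and Lemma \ref{lem:compact} gives part 2.

For part 3, we apply the bound on $\eta^k$ in Theorem \ref{thm:abs}(3) with the choices made for $\lambda=\sqrt k$. We apply the bounds on $\JJ(\mu^k)$ with the choices made for $\lambda=k$. This yields
\[
|\JJ(\mu^k)-W|\lesssim\omega(k)+k^{1/4}\big(\omega(k)\,\omega(\sqrt k)\big)^{1/2},
\]
which has the stated order for $d\le2$. Lemma \ref{lem:compact} completes the proof.
\end{proof}

\begin{remark}[Choice of the penalty]
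The constants in Proposition \ref{prop:reg} and Lemma \ref{lem:dual} do not depend on $r$. In the balanced case, the error is therefore at most $C(\omega(rk)+r/k)$ for $rk\ge1$, with $C$ independent of $r$. If $d\ge3$ and the number $k$ of steps is fixed in advance, the choice $r=k^{(d-1)/(d+1)}$ gives an error $O(k^{-2/(d+1)})$.
\end{remark}

\begin{remark}[General operators]\label{rem:general}
For square-integrable data, the framework also covers the other models treated in \cite{LZ2}, including the Kantorovich--Bures distance. Under the assumptions of \cite[Proposition 2.2]{LZ2}, there are smooth curves of nearly optimal action whose endpoints $G_i'$ are close in $L^1$ to the densities $G_i$. We join $G_i$ to $G_i'$ on a short time interval by the pure reaction curve $((1-t)\sqrt{G_i}+t\sqrt{G_i'})^2$, which is square-integrable together with its source term. On a unit interval its action is $O(\norm{G_i-G_i'}_{L^1})$, by the Powers--St{\o}rmer inequality. This gives competitors in $\HH$ with action arbitrarily close to $W$. Let $\mf$ be the solution of least norm of the continuity equation, and $\VV^\perp$ the closure of the range of $\sB$. Then parts 1 and 2 of Theorem \ref{thm:main} hold for \eqref{eq:T}, without rates.
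\end{remark}

\section{Concrete numerical scheme}\label{sec:scheme}

In this section, we apply the framework to the periodic version of the scheme in \cite[Section 4]{LZ2}. Let $\Omega=\mathbb T^d$ and $m=0$, and let the time step and the grid spacing be $\tau=\sigma=1/N$ with $N\ge3$. We split each grid cube into $d!$ simplices by the Kuhn triangulation. We write $v$ for vertices, $K$ for simplices, $\phi_v$ for the nodal basis functions, and $t_j=j\tau$.

\medskip\noindent\textbf{Discrete problem.}
The densities $G_\alpha\in\Sn_+$ are attached to the \emph{nodes} $\alpha=(t_j,v)$ with $0\le j\le N$. For $j=0$ and $j=N$, they are prescribed by $\sG^\sigma_{i,v}:=\sigma^{-d}\int_\Omega\phi_v\rd\sG_i$. The momenta $q_c$ are attached to \emph{cells} of two kinds, for $1\le j\le N$. A cell $c=[t_{j-1},t_j]\times K$ has weight $|c|=\tau|K|$ and carries a flux in $\R^{n\times dn}$. A cell $c=[t_{j-1},t_j]\times\{v\}$ has weight $|c|=\tau\sigma^d$ and carries a source term in $\R^{n\times n}$.

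For a piecewise linear function $\Phi$ on $\Omega$, let $\sD_\sigma^*\Phi$ consist of the gradients $\nabla\Phi|_K$ and the values $\sqrt\beta\,\Phi(v)$. Adjoints are taken with the weights $|K|$ and $\sigma^d$. The discrete problem is
\begin{equation}\label{eq:Ph}
\min\ \sum_c|c|\,J(G_c,q_c)\qquad\text{subject to}\qquad\tau^{-1}(G^j-G^{j-1})=(\sD_\sigma^*)^{\rm T}q^j,\quad1\le j\le N,
\end{equation}
where $G_c$ is the mean of $G_\alpha$ over the corners of $c$. On this mesh, $A_\sigma:=(\sD_\sigma^*)^{\rm T}\sD_\sigma^*=-\Delta_\sigma+\beta$, where $\Delta_\sigma$ is the usual $(2d+1)$-point Laplacian.

\medskip\noindent\textbf{Splitting.}
To make the nonlinear step local, we duplicate the momenta, following an idea of \cite{LCCS}. Each cell $c$ gets a copy $q_{c,\alpha}$ at each of its corners $\alpha$ with $0<t<1$, and $q_c$ is the mean of these copies. Let $\kappa_c$ be $|c|$ divided by the number of copies. We set $G_{c,\alpha}:=G_\alpha$, except in the first and last time steps. There, $G_{c,\alpha}$ is the mean of $G_\alpha$ and the prescribed value at the same vertex. For $\mu=(G_\alpha,q_{c,\alpha})$, with $\alpha$ running over the nodes with $0<t<1$, we define
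\[
\norm\mu^2:=\tau\sigma^d\sum_\alpha|G_\alpha|^2+\sum_{c,\alpha}\kappa_c|q_{c,\alpha}|^2,\qquad
\JJ_N(\mu):=\sum_{c,\alpha}\kappa_c\,J(G_{c,\alpha},q_{c,\alpha}).
\]
We denote this Hilbert space by $\HH_N$. For given $q_c$, the minimum of $\JJ_N$ over the copies is attained at $q_{c,\alpha}=G_{c,\alpha}G_c^\dag q_c$ and equals the action in \eqref{eq:Ph}. Thus the discrete problem is unchanged.

For $\Phi=(\Phi^j)_{j=1}^N$, let $\sB_N\Phi\in\HH_N$ consist of the quotients $(\Phi^{j+1}-\Phi^j)/\tau$ and equal copies of $\sD_\sigma^*\Phi^j$. The constraint in \eqref{eq:Ph} is equivalent to
\begin{equation}\label{eq:ceh}
\ip{\mu,\sB_N\Phi}=\ip{\sG_1,\Phi^N}-\ip{\sG_0,\Phi^1},\qquad\forall\,\Phi .
\end{equation}
We run \eqref{eq:T} with $\JJ_N$, with $\VV^\perp={\rm Ran}\,\sB_N$, and with the solution $\mf_N$ of least norm of \eqref{eq:ceh}. As before, this is the augmented Lagrangian algorithm started from zero. Each step consists of one constant-coefficient elliptic problem, solvable by FFT, and one convex problem of fixed size at each node. We denote the iterates by $\mu_N^k$.

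\medskip\noindent\textbf{Reconstruction.}
For $\mu\in\HH_N$, let $\mathcal R_N\mu$ be the $\XX$-valued measure that puts the masses $\tau\sigma^dG_\alpha$ and $\kappa_cq_{c,\alpha}$ at the node $\alpha$, in the corresponding blocks.

\begin{theorem}\label{thm:discrete}
Suppose that \eqref{C2} holds, and let $r>0$. For every $k_0\ge1$,
\begin{equation}\label{eq:discrete}
\limsup_{N\to\infty}\ \sup_{k\ge k_0}\,|\JJ_N(\bar\mu_N^k)-W|\lesssim\gamma(k_0).
\end{equation}
If $N\to\infty$ and $k\to\infty$ in an arbitrary way, then $\mathcal R_N\bar\mu_N^k$ converges to the set of geodesics of \eqref{eq:P}.
\end{theorem}

The proof uses the following discrete counterpart of Proposition \ref{prop:reg}, which is established in Appendix \ref{app:B}.

\begin{lemma}\label{lem:discomp}
For every $\lambda\ge1$ and all large $N$, there is a solution $\hat\mu_N\in\HH_N$ of \eqref{eq:ceh} such that
\[
\limsup_{N\to\infty}\JJ_N(\hat\mu_N)-W\lesssim\omega(\lambda),\qquad\limsup_{N\to\infty}\norm{\hat\mu_N-\mf_N}^2\lesssim\lambda\,\omega(\lambda).
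\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $p=(a,b)\in C(Q,\XX)$. Suppose that the entries of $p_N\in\HH_N$ differ from the corresponding blocks of $p(\alpha)$ by $o(1)$, uniformly as $N\to\infty$. In $\sum_c\kappa_cG_{c,\alpha}$, summed over the cells of either kind, the coefficient of $G_\alpha$ is $\tau\sigma^d$. The prescribed values contribute a total mass $O(\tau)$. Hence the inequality $q\cdot b\le J(G,q)+\frac12G\cdot bb^{\rm T}$ gives
\begin{equation}\label{eq:young}
\ip{\mu,p_N}\le\JJ_N(\mu)+\tau\sigma^d\sum_\alpha G_\alpha\cdot\big(a+\tfrac12bb^{\rm T}\big)(\alpha)+o(1)\Big(1+\tau\sigma^d\sum_\alpha\tr G_\alpha\Big),
\end{equation}
uniformly over all $\mu$ with $\JJ_N(\mu)<\infty$.

For $\Phi\in C^1(Q,\Sn)$, let $\Phi^j$ be the nodal interpolant of $\Phi(t_j-\tau/2,\cdot)$. Then \eqref{eq:young} applies with $p=\sB\Phi$ and $p_N=\sB_N\Phi$. Moreover, $\norm{\sB_N\Phi}\to\norm{\sB\Phi}$, and the right-hand side of \eqref{eq:ceh} tends to $F(\Phi)$. If $\Phi$ is a strict subsolution, the second term in \eqref{eq:young} absorbs the part of the error that involves $G$. For large $N$, we thus get certificates $(\sB_N\Phi,f_N)$ with $f_N\to F(\Phi)$.

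We choose $\Phi$ as in the proof of Theorem \ref{thm:main} and $\hat\mu_N$ from Lemma \ref{lem:discomp}, both with $\lambda=k_0$. For $k\ge k_0$, we have $E_k\le E_{k_0}\le C\gamma(k_0)+o(1)$. Theorem \ref{thm:abs} now gives \eqref{eq:discrete}, and also $\norm{\bar e_N^k}\lesssim k^{-1/2}$ for large $N$.

Let $N,k\to\infty$. Then $\JJ_N(\bar\mu_N^k)\to W$ and $\norm{\bar e_N^k}\to0$. Testing with $(t-1)I$ as in Lemma \ref{lem:compact} bounds the discrete $L^1$-norm of $\bar\mu^k_N$, and hence the total variation of $\mathcal R_N\bar\mu_N^k$. Passing to the limit in \eqref{eq:ceh}, with the error term $\ip{\bar e_N^k,\sB_N\Phi}$, shows that every cluster point $\mu$ lies in $\CE$. Finally, \eqref{eq:young} gives $\ip{\mu,p}\le W$ for all $p\in C(Q,\OO)$, that is, $\JJ(\mu)\le W$.
\end{proof}

\section{Optimality of the rates}\label{sec:sharp}

In this section, we show that the rate $\gamma(k)$ in \eqref{eq:main} is attained. Concentration of mass accounts for $\omega(k)$, and creation of mass from vacuum accounts for $k^{-1/4}$. It suffices to treat $n=1$. Indeed, $\OO$ is invariant under orthogonal conjugation of all blocks and under sign changes of each block of $b$. For data $\rho_iI$, the iterates are therefore the scalar iterates multiplied by $I$.

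\begin{theorem}\label{thm:sharp}
Let $n=1$ and $r>0$, and suppose that \eqref{C1} holds.
\begin{enumerate}
\item If $\beta\ge0$ and $\sG_0=\sG_1=\delta_{x_0}$, then $\JJ(\bar\mu^k)-W\gtrsim\omega(k)$ for all large $k$.
\item If $\beta>0$, $\sG_0=0$, and $\sG_1$ is the Lebesgue measure, then $W-\JJ(\bar\mu^k)\gtrsim k^{-1/4}$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof of part 1.}
Here $W=0$, and $(0,0)$ is a certificate. Write $\bar\mu^k=(\rho,q)$, $\mathbf J=\JJ(\bar\mu^k)$, and $\delta=k^{-1/d}$. Theorem \ref{thm:abs}, together with \eqref{eq:liftL2} and \eqref{eq:reg}, gives
\begin{equation}\label{eq:apriori}
\mathbf J\lesssim\omega(k),\qquad\norm{\bar e^k}^2\lesssim\frac{\omega(k)}k,\qquad\int_{\delta/2}^{1/2}\norm{\rho_t}^2\rd t\lesssim k\,\omega(k).
\end{equation}
For $T\in[\delta,1/2]$, let $M(T)$ and $b(T)$ be the integrals of $\rho$ and $|q|$ over $(0,T)\times\Omega$. By \eqref{eq:qbound}, $b(T)^2\le2\mathbf JM(T)$. Taking $\Phi=-(T-t)_+$ in \eqref{eq:resid} gives $M(T)\lesssim T+Tb(T)+\sqrt T\norm{\bar e^k}$. Hence
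\begin{equation}\label{eq:massT}
M(T)\lesssim T,\qquad b(T)\lesssim\sqrt{\mathbf JT}.
\end{equation}

Next, let $\ell=4b(T)+1/k$ and $\Phi=g(t)(1-|x-x_0|/\ell)_+$. Here $g$ equals $1$ on $[0,T/2]$, vanishes on $[T,1]$, and is affine in between. We have $F(\Phi)=-1$ and $\norm{\sB\Phi}\lesssim T^{-1/2}+\ell^{-1/2}\lesssim\sqrt k$. So \eqref{eq:resid} yields
\[
1\le C\Big(\frac{\ell^d}T\int_{T/2}^T\norm{\rho_t}^2\rd t\Big)^{1/2}+\big(\ell^{-1}+\sqrt\beta\big)b(T)+C\sqrt{\omega(k)} .
\]
For large $k$, the last two terms add up to at most $1/2$. Therefore,
\begin{equation}\label{eq:conc}
\int_{T/2}^T\norm{\rho_t}^2\rd t\gtrsim\frac T{(b(T)+1/k)^d}.
\end{equation}

We combine this with \eqref{eq:apriori} and \eqref{eq:massT}. For $d=1$, the choice $T=1/2$ gives $\sqrt{\mathbf J}+1/k\gtrsim k^{-1/3}$. For $d\ge3$, the choice $T=\delta$ gives $\sqrt{\mathbf J\delta}+1/k\gtrsim\delta$. In both cases, $\mathbf J\gtrsim\omega(k)$.

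For $d=2$, we use all the scales $T_i=2^i\delta\le1/2$, whose number is of order $\log k$. Let $\mathbf J_i$ be the action on $(T_{i-1},T_i)$, with $T_{-1}:=0$. By \eqref{eq:qbound} and \eqref{eq:massT}, $b(T_i)/\sqrt{T_i}\lesssim\sum_{l\le i}2^{(l-i)/2}\sqrt{\mathbf J_l}$. Young's convolution inequality gives $\sum_ib(T_i)^2/T_i\lesssim\mathbf J$. By the Cauchy--Schwarz inequality, \eqref{eq:conc}, and \eqref{eq:apriori},
\[
(\log k)^2\lesssim\sum_i\frac{(b(T_i)+1/k)^2}{T_i}\ \sum_i\frac{T_i}{(b(T_i)+1/k)^2}\lesssim\big(\mathbf J+k^{-3/2}\big)\sqrt k\,\log k .
\]
Thus $\mathbf J\gtrsim k^{-1/2}\log k$.\qed

\medskip\noindent\textbf{Proof of part 2.}
For a Lipschitz function $\rho(t)$, let $\mu[\rho]$ be the field with density $\rho$, last block $\dot\rho/\sqrt\beta$, and all other blocks zero. The curve $\mu^*=\mu[t^2]$ has action $2|\Omega|/\beta$. It is a geodesic, as the subsolutions $2/(\beta(t+\ep))$ show. Both $\mu^*$ and $\mf$ belong to $\HH$.

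We take $\hat\mu=\mu^*$ and the certificate from Lemma \ref{lem:dual} with $\ep=k^{-1/4}/4$, so that $E_k\lesssim k^{-1/4}$. By homogeneity, $\ip{p^j,\mu^j}=\JJ(\mu^j)\ge f+\ip{e^j,w}$. We sum \eqref{eq:descent}, and use $rk(I-\Pi)\bar p^k=(I-\Pi)(z^1-z^{k+1})$. This gives
\begin{equation}\label{eq:pbar}
\ip{\bar p^k,\mu^*}\ge W-Ck^{-1/4},\qquad\norm{(I-\Pi)\bar p^k}\lesssim k^{-5/8}.
\end{equation}

For $0<h\le1/4$, let $\rho(t)=(t+h)^2/(1+h)^2$ on $[h,1]$, and let $\rho$ be linear on $[0,h]$ with $\rho(0)=0$. Then $\mu[\rho]-\mu^*\in\VV$ has norm $\lesssim1$. Let $\mu'$ be obtained from $\mu[\rho]$ by adding $4h^2$ to the density on $[0,h]$. Since $\dot\rho\le4h$ there, we have
\[
\JJ(\mu')\le\frac{1-h}{(1+h)^2}W+hW\le(1-h)W,\qquad\norm{\mu'-\mu[\rho]}\lesssim h^{5/2}.
\]
The field $\bar p^k$ takes values in $\OO$. Hence, by \eqref{eq:pbar},
\[
(1-h)W\ge\ip{\bar p^k,\mu'}\ge W-Ck^{-1/4}-Ch^{5/2}\norm{\bar p^k}.
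\]
Choosing $h$ to be a large multiple of $k^{-1/4}$, we find $\norm{\bar p^k}\gtrsim k^{3/8}$ for large $k$. Thus there is $j=j(k)\le k$ with $\norm{p^j}\gtrsim k^{3/8}$, and necessarily $j(k)\to\infty$. Since $0\in\OO$, we have $\norm{z^j}\ge r\norm{p^j}$. Now \eqref{eq:sum} and convexity give
\[
2r(j-1)\big(W-\JJ(\bar\mu^{j-1})\big)\ge\norm{z^j-\mu^*}^2-\norm{\mf-\mu^*}^2\gtrsim k^{3/4}\ge j^{3/4},
\]
which is the claim.\qed

\section{Concluding remarks}

We have proved that the averaged iterates of the Benamou--Brenier algorithm converge for arbitrary measures, in the balanced, unbalanced, and matrix-valued settings, and we have found the sharp rate for a fixed penalty. For the scheme of \cite{LZ2} on uniform periodic meshes, refinement and iteration can be carried out at unrelated speeds.

Several questions remain open. Outside the balanced case with $d\le2$, we obtain convergence without averaging only along a set of density one. For the Kantorovich--Bures distance, Remark \ref{rem:general} requires square-integrable data. Finally, Appendix \ref{app:B} relies on the positivity of the discrete heat kernel, which can fail on general triangulations.

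\appendix

\section{Proof of Proposition \ref{prop:reg}}\label{app:A}

Let $P_s=e^{s\Delta}$ be the heat semigroup on $\Omega$, with Neumann conditions if there is a boundary, and let $p_s(x,y)$ be its kernel. Under \eqref{C1}, we have
\begin{gather}
p_s(x,y)\lesssim1+s^{-d/2},\qquad\int_\Omega\frac{|\nabla_xp_s(x,y)|^2}{p_s(x,y)}\rd x\le\frac d{2s},\label{eq:LY}\\
|\nabla P_s\varphi|^2+\frac{2s}d(\Delta P_s\varphi)^2\le P_s|\nabla\varphi|^2\qquad\text{for smooth }\varphi.\label{eq:BL}
\end{gather}
The bounds \eqref{eq:LY} follow from the estimates of Li and Yau \cite{LY}. The inequality \eqref{eq:BL} is due to Bakry and Ledoux \cite{BL}; see \cite{Wang} for the case of a convex boundary.

The operator associated with the form $\norm{\sD^*\Phi}^2$ is $A=-\Delta+A_0$, where $A_0M=\beta M+\sum_i[L_i,[L_i,M]]$. The semigroup $e^{-sA_0}$ is of Lindblad type. It preserves $\Sn_+$, multiplies the trace by $e^{-\beta s}$, and commutes with $P_s$. We write $Y_s:=e^{-sA}\sG_0$.

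\begin{lemma}\label{lem:semigroup}
For $s>0$ and $M\in\Sn_+$, we have $J\big(e^{-sA_0}M,(0,\sD_0^*e^{-sA_0}M)\big)\lesssim s^{-1}\tr M$. Moreover,
\begin{equation}\label{eq:semigroup}
\JJ_\Omega(Y_s,\sD^*Y_s)\lesssim s^{-1},\quad\norm{Y_s}\lesssim1+s^{-\frac d4},\quad\norm{\sD^*Y_s}\lesssim s^{-\frac12-\frac d4},\quad\norm{AY_s}\lesssim s^{-1-\frac d4}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is trivial in the balanced case, so let $\beta>0$. By lower semicontinuity, we may assume that $M$ is positive definite. Let $M_s=e^{\beta s}e^{-sA_0}M$ and $\Gamma=\sum_iL_i^2$. Then $\dot M_s=2\sum_iL_iM_sL_i-\Gamma M_s-M_s\Gamma$. The positive function $\varphi(s)=e^{2s\tr\Gamma}\det M_s$ satisfies
\[
\dot\varphi/\varphi=2\sum\nolimits_i\tr(M_s^{-1}L_iM_sL_i)\ge0 .
\]
It is a linear combination of finitely many exponentials that do not depend on $M$, so it solves a fixed linear differential equation with constant coefficients. Solutions of such an equation satisfy $|\dot\varphi(s)|\lesssim s^{-1}\max_{[0,s]}|\varphi|$ for $s\le1$. Indeed, after rescaling $[0,s]$ to $[0,1]$, the coefficients stay in a compact set. Since $\varphi$ is nondecreasing, $\dot\varphi/\varphi\lesssim s^{-1}$ for $s\le1$. By the semigroup property, $\dot\varphi/\varphi\lesssim1$ for $s\ge1$. Now
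\[
[L_i,M_s]\cdot M_s^{-1}[L_i,M_s]\lesssim\tr M\,\big(1+\tr(M_s^{-1}L_iM_sL_i)\big),
\]
and the first claim follows from $e^{-\beta s}(1+s^{-1})\lesssim s^{-1}$.

The function $J$ is additive over the blocks of $q$. In $\JJ_\Omega(Y_s,\sD^*Y_s)$, the blocks of order zero are bounded by the first claim with $M=P_s\sG_0(x)$. The gradient blocks are bounded by the sublinearity of $J$ and the second estimate in \eqref{eq:LY}. The bound on $\norm{Y_s}$ follows from the first estimate in \eqref{eq:LY}. The last two bounds follow from the spectral theorem for $s\le1$, and from exponential decay for $s\ge1$.
\end{proof}

We now prove Proposition \ref{prop:reg} in five steps.

\smallskip\noindent\emph{Step 1 (harmonic lift).}
For $t,s>0$, let
\[
g_t(s):=\frac{e^{-t^2/(4s)}}{\sqrt{\pi s}},\qquad Z_t(s):=\int_0^tg_\theta(s)\rd\theta,\qquad\nu_t(s):=-\partial_sZ_t(s)=\frac{t\,g_t(s)}{2s}.
\]
Then $\nu_t$ is a probability density with Laplace transform $e^{-t\sqrt a}$, and $g_t$ has Laplace transform $a^{-1/2}e^{-t\sqrt a}$. We define
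\begin{equation}\label{eq:sub}
\mu^{(0)}_t:=\Big(-\int_0^\infty Y_s\,\partial_sZ_t\rd s,\ -\int_0^\infty\sD^*Y_s\,\partial_tZ_t\rd s\Big).
\end{equation}
This equals $\sB\Phi$ for $\Phi_t=-A^{-1/2}e^{-t\sqrt A}\sG_0$, where on the kernel of $A$ the multiplier is replaced by $t$. By \eqref{eq:qbound} and \eqref{eq:semigroup}, the $L^1$-norm of $\sD^*Y_s$ is $O(s^{-1/2})$, and it decays exponentially for large $s$. Hence, for $t\le1$,
\[
\norm{\mu_t^{(0)}}_{L^1}\lesssim\log(2/t),\qquad\norm{\mu_t^{(0)}}\lesssim t^{-d/2}.
\]
Since $\partial_t^2\Phi=A\Phi$, the field $\mu^{(0)}$ solves the continuity equation from $\sG_0$ to $e^{-\sqrt A}\sG_0$. Let $\mu^{(1)}$ be the time-reversed construction for $\sG_1$. By the Lax--Milgram lemma, there is $\Psi\in H^1$ with $\norm{\sB\Psi}\lesssim1$ such that $\sB\Psi$ solves the continuity equation from $e^{-\sqrt A}\sG_1$ to $e^{-\sqrt A}\sG_0$. For $\beta=0$, this uses the equality of the masses. Then $\mf:=\mu^{(0)}+\mu^{(1)}-\sB\Psi$ lies in $\CE$ and satisfies \eqref{eq:liftL2}.

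For uniqueness, we test the difference of two solutions with $\cos(j\pi t)\psi(x)$, where $\psi$ is an eigenfunction of $A$. This shows that the difference of the potentials lies in the kernel of $\sB$.

\smallskip\noindent\emph{Step 2 (boundary layer).}
Let $\delta:=\lambda^{-1/d}/12$. For $0<t\le\delta$, we set
\[
S_t:=\delta^2(t/\delta)^{1/(d+1)}\ge t^2,\qquad\chi_t(s):=\min\{1,e^{1-s/S_t}\},\qquad\tilde Z_t:=\chi_tZ_t .
\]
We define $\hat\mu_t=(\hat G_t,\hat q_t)$ by \eqref{eq:sub} with $\tilde Z$ in place of $Z$. The function $\tilde\nu_t:=-\partial_s\tilde Z_t$ is a probability density, and $\tilde\nu_t\ge\chi_t\nu_t$. On the eigenspace of $A$ with eigenvalue $a$, the map $\sG_0\mapsto\hat G_t$ is multiplication by $1-a\int_0^\infty e^{-sa}\tilde Z_t\rd s$. Differentiating in $t$ shows that $\hat\mu$ solves the continuity equation. Moreover, $\hat G_t\to\sG_0$ weak* as $t\to0$.

For $s\ge S_t$, we have $Z_t\lesssim ts^{-1/2}\lesssim tg_t$ and $0\le\partial_t\chi_t\le\chi_ts/(tS_t)$. It follows that
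\begin{equation}\label{eq:cut}
0\le\partial_t\tilde Z_t\lesssim(1+s/S_t)\chi_tg_t,\qquad|\partial_t\tilde Z_t-g_t|\lesssim s^{-1/2}\mathbf 1_{s\ge S_t}.
\end{equation}
By the sublinearity of $J$ and \eqref{eq:semigroup},
\[
\JJ_\Omega(\hat\mu_t)\lesssim\int_0^\infty\frac{(\partial_t\tilde Z_t)^2}{s\,\tilde\nu_t}\rd s\lesssim\frac1t\int_0^\infty(1+s/S_t)^2\chi_tg_t\rd s\lesssim\frac{\sqrt{S_t}}t .
\]
The difference $\hat\mu_t-\mu_t^{(0)}$ involves only times $s\ge S_t$. Therefore,
\[
\norm{\hat\mu_t-\mu_t^{(0)}}\lesssim\int_{S_t}^\infty\big(\norm{AY_s}+s^{-1/2}\norm{\sD^*Y_s}\big)\rd s\lesssim S_t^{-d/4}.
\]
The exponent in $S_t$ makes both bounds integrable at $t=0$, the second after squaring:
\begin{equation}\label{eq:layer}
\int_0^\delta\JJ_\Omega(\hat\mu_t)\rd t\lesssim\delta,\qquad\int_0^\delta\norm{\hat\mu_t-\mu^{(0)}_t}^2\rd t\lesssim\delta^{1-d}.
\end{equation}

\noindent\emph{Step 3 (transition).}
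We next join $\hat G_\delta$ to $P_{\delta^2}\sG_0$. For fixed $s$, let $h_t$ be affine on $[\delta,2\delta]$, with $h_\delta=\sqrt s$ and $h_{2\delta}=\delta$. The curve $(Y_{h^2},-2h\dot h\,\sD^*Y_{h^2})$ solves the continuity equation. By \eqref{eq:semigroup}, at each time its action is $\lesssim\dot h^2\le1+s/\delta^2$, and its norm is $\lesssim(1+\sqrt s/\delta)\delta^{-d/2}+s^{-d/4}$. On $[\delta,2\delta]$, we let $\hat\mu$ be the average of these curves with respect to $\tilde\nu_\delta(s)\rd s$. Note that
\[
\int_0^\infty s\,\tilde\nu_\delta\rd s=\int_0^\infty\tilde Z_\delta\rd s\le2\delta^2,\qquad\int_0^\infty s^{-d/4}\tilde\nu_\delta\rd s\lesssim\delta^{-d/2},
\]
where the second bound uses $\tilde\nu_\delta=\nu_\delta$ on $(0,\delta^2)$.

On $[2\delta,3\delta]$, we let $h=3\delta-t$, and take $\hat G_t=e^{-h^2A_0}P_{\delta^2}\sG_0$ and $\hat q_t=(0,2h\,\sD_0^*\hat G_t)$. Using Lemma \ref{lem:semigroup} on this interval, we obtain
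\begin{equation}\label{eq:transition}
\JJ_\Omega(\hat\mu_t)\lesssim1,\qquad\norm{\hat\mu_t}^2\lesssim\delta^{-d}\qquad\text{for }\delta\le t\le3\delta .
\end{equation}
On $[1-3\delta,1]$, we use the time reversal of Steps 2 and 3 for $\sG_1$.

\smallskip\noindent\emph{Step 4 (smoothing the geodesic).}
Let $(\sG^*_\theta,\mathsf q^*_\theta)_{\theta\in[0,1]}$ be a geodesic. We set
\[
h_\theta:=\big(\delta^{1+d/2}+\lambda^{-1/2}\min\{\theta,1-\theta\}\big)^{2/(d+2)},\qquad s_\theta:=h_\theta^2,\qquad\tilde G_\theta:=P_{s_\theta}\sG_\theta^* .
\]
Then $h_0=h_1=\delta$, $h_{1/2}\lesssim\lambda^{-1/(d+2)}$, and $\dot h^2\le\lambda^{-1}h^{-d}\lesssim1$. A change of variables gives
\begin{equation}\label{eq:profile}
\int_0^1h_\theta^{-d}\rd\theta=(d+2)\sqrt\lambda\int_\delta^{h_{1/2}}h^{-d/2}\rd h\lesssim\lambda\,\omega(\lambda).
\end{equation}
For smooth $\Psi$, we test the continuity equation of the geodesic with $P_{s_\theta}\Psi_\theta$. This gives
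\[
\ip{\tilde G_1,\Psi_1}-\ip{\tilde G_0,\Psi_0}-\ip{\tilde G,\partial_\theta\Psi}=\int_0^1\mathcal L_\theta(\Psi_\theta)\rd\theta,\qquad
\mathcal L_\theta(\psi):=\ip{\mathsf q_\theta^*,\sD^*P_s\psi}+\dot s\,\ip{\sG_\theta^*,\Delta P_s\psi}.
\]
For $v\in\R^n$, we apply \eqref{eq:BL} to the components of $\psi v$ and sum. For the blocks of order zero, we use Jensen's inequality. This yields
\[
(\sD^*P_s\psi)(\sD^*P_s\psi)^{\rm T}+\frac{2s}d(\Delta P_s\psi)^2\preceq P_s\big(\sD^*\psi(\sD^*\psi)^{\rm T}\big).
\]
We also have $\dot s\,\Delta P_s\psi\preceq\frac sd(\Delta P_s\psi)^2+d\dot h^2I$. Hence, by \eqref{eq:geo} and Young's inequality,
\begin{equation}\label{eq:Ltheta}
\mathcal L_\theta(\psi)\le a_\theta+\tfrac12\ip{\tilde G_\theta\,\sD^*\psi,\sD^*\psi},\qquad a_\theta:=W+d\,\dot h_\theta^2\,\tr\sG_\theta^*(\Omega).
\end{equation}
Note that this bound contains no term linear in $\dot h$.

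By \eqref{eq:Ltheta} and homogeneity, $\int_0^1\mathcal L_\theta(\Psi_\theta)\rd\theta$ is a bounded linear functional of $\sD^*\Psi$ for the seminorm $\ip{\tilde Gu,u}^{1/2}$. By the Riesz theorem, it equals $\ip{\tilde Gu,\sD^*\Psi}$ for some $u$ in the closure of the fields $\sD^*\Psi$. Thus $\tilde\mu:=(\tilde G,\tilde Gu)$ solves the continuity equation from $P_{\delta^2}\sG_0$ to $P_{\delta^2}\sG_1$. For smooth $\zeta(\theta)\ge0$, the test function $\zeta\Psi$ and \eqref{eq:Ltheta} give
\[
\ip{\zeta\tilde Gu,\sD^*\Psi}\le\int_0^1\zeta a_\theta\rd\theta+\tfrac12\ip{\zeta\tilde G\,\sD^*\Psi,\sD^*\Psi}.
\]
Letting $\sD^*\Psi\to u$, we find $\JJ_\Omega(\tilde\mu_\theta)\le a_\theta$ for a.e.\ $\theta$. By \eqref{eq:LY}, $\tr\tilde G_\theta\lesssim h_\theta^{-d}$ pointwise. With \eqref{eq:qbound}, we conclude that
\begin{equation}\label{eq:middle}
\JJ_\Omega(\tilde\mu_\theta)\le W+C\lambda^{-1}h_\theta^{-d},\qquad\norm{\tilde\mu_\theta}^2\lesssim h_\theta^{-d}.
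\end{equation}

\noindent\emph{Step 5 (estimates).}
We define $\hat\mu$ on $[3\delta,1-3\delta]$ by an affine change of time in $\tilde\mu$. This multiplies the momentum and the action by $(1-6\delta)^{-1}\le2$. Then $\hat\mu\in\CE$, and \eqref{eq:liftL2} and \eqref{eq:layer}--\eqref{eq:middle} give
\[
\JJ(\hat\mu)-W\lesssim\delta+\omega(\lambda),\qquad\norm{\hat\mu-\mf}^2\lesssim\delta^{1-d}+\int_\delta^1t^{-d}\rd t+\lambda\,\omega(\lambda).
\]
By the choice of $\delta$, this is \eqref{eq:reg}.\qed

\section{Proof of Lemma \ref{lem:discomp}}\label{app:B}

We keep $\delta$, $S_t$, $\chi_t$, and $\hat\mu$ from Appendix \ref{app:A}. All implicit constants are independent of $N$. Unless stated otherwise, all copies of a momentum are taken equal.

\smallskip\noindent\emph{Step 1 (discrete lift).}
Consider the walk on $\mathbb Z$ that jumps to each neighbor at rate $\tau^{-2}$. Its transition probabilities are $\pi_s(i)=e^{-2s/\tau^2}I_i(2s/\tau^2)$, where $I_i$ is the modified Bessel function. They decrease in $|i|$ and satisfy
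\begin{equation}\label{eq:bessel}
\pi_s(i-1)-\pi_s(i+1)=\frac{i\tau^2}s\pi_s(i),\qquad\pi_s(i)\lesssim\frac\tau{\sqrt s}.
\end{equation}
For $j\ge1$, the passage time from $j$ to $0$ has survival function $Z_j(s)=\sum_{-j<i\le j}\pi_s(i)$ and density $\nu_j(s)=j\pi_s(j)/s$; see \cite{Fel}. Its Laplace transform is $\zeta(a)^j$, where $\zeta(a)\in(0,1]$ solves $\zeta+\zeta^{-1}=2+\tau^2a$. With $Z_0=0$, we set
\[
g_j:=\tau^{-1}(Z_j-Z_{j-1})=\tau^{-1}\big(\pi_s(j-1)+\pi_s(j)\big).
\]
Then $g_j\lesssim s^{-1/2}$ and $Z_j\lesssim t_js^{-1/2}$. By the local limit theorem, $g_j\gtrsim s^{-1/2}$ for $s\ge t_j^2/2$.

Let $Y_s:=e^{-sA_\sigma}\sG_0^\sigma$. We define $\mu_N^{(0)}$ by
\begin{equation}\label{eq:subh}
G^j=-\int_0^\infty Y_s\,\partial_sZ_j\rd s,\qquad q^j=-\int_0^\infty\sD_\sigma^*Y_s\,\frac{Z_j-Z_{j-1}}\tau\rd s .
\end{equation}
This solves the discrete continuity equation with initial value $\sG_0^\sigma$. It equals $\sB_N\Phi$, where $\Phi^j$ is obtained from $\sG_0^\sigma$ by the multiplier $\zeta^{j-1}(\zeta-1)/(\tau a)$, or $t_j$ if $a=0$.

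For $\xi\in\mathbb Z^d\cap(-N/2,N/2]^d$, the eigenvalue of $-\Delta_\sigma$ at frequency $\xi$ is comparable to $|\xi|^2$. Hence $\zeta^j\le e^{-ct_j|\xi|}$. By Parseval's identity, the three norm bounds in \eqref{eq:semigroup} hold for $A_\sigma$, and the fields \eqref{eq:subh} have norm $\lesssim t_j^{-d/2}$. As in Appendix \ref{app:A}, the discrete trace and Poincar\'e inequalities then give $\norm{\mf_N-\mu_N^{(0)}-\mu_N^{(1)}}\lesssim1$.

\smallskip\noindent\emph{Step 2 (comparison between neighbors).}
In $\JJ_N$, each copy of the momentum is paired with the density at a single corner. To control this, we pair the momentum at time $s$ with the density at the later time $s^+:=s+\tau^2$.

In time $\tau^2$, the walk makes any given bounded displacement with probability $\gtrsim1$. Hence $\pi_{s^+}(i')\gtrsim\pi_s(i)$ for $|i-i'|\le1$, and so
\begin{equation}\label{eq:harnack}
\nu_{j'}(s^+)\gtrsim t_j\,g_j(s)/s^+\qquad\text{for }j'\in\{j-1,j\},\ j'\ge1 .
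\end{equation}
We also claim that
\begin{equation}\label{eq:fisherh}
\sum_K|K|\sum_{v\in K}J\big(Y_{s^+}(v),\nabla Y_s|_K\big)+\sigma^d\sum_vJ\big(Y_{s^+}(v),\sqrt\beta\,Y_s(v)\big)\lesssim\frac1{s^+}.
\end{equation}
By sublinearity, it suffices to treat a scalar unit mass at one vertex. As above, $Y_{s^+}(v)\gtrsim Y_s(v')$ whenever $v,v'$ lie in a common simplex. This bounds the second sum by $C\beta e^{-\beta s}\lesssim1/s^+$. For the first sum, each component of $\nabla Y_s|_K$ is a difference quotient along an edge of $K$. The kernel of $e^{s\Delta_\sigma}$ is the periodization of a product of $d$ copies of $\pi_s$. By sublinearity again, it suffices to note that
\[
\frac1{\tau^2}\sum_{i\in\mathbb Z}\frac{(\pi_s(i-1)-\pi_s(i))^2}{\pi_s(i-1)+\pi_s(i)}\le\min\Big\{\frac2{\tau^2},\ \frac{\tau^2}{s^2}\sum_{i\in\mathbb Z}i^2\pi_s(i)\Big\}=\min\Big\{\frac2{\tau^2},\frac2s\Big\}.
\]
Here we used $0\le\pi_s(i-1)-\pi_s(i)\le i\tau^2\pi_s(i)/s$ for $i\ge1$, which follows from \eqref{eq:bessel}. This proves \eqref{eq:fisherh}.

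\smallskip\noindent\emph{Step 3 (boundary layer).}
Let $M=\lfloor\delta N\rfloor$, $S_j=S_{t_j}$, and $\chi_j=\chi_{t_j}$. For $1\le j\le M$, we define $(\hat G^j,\hat q^j)$ by \eqref{eq:subh} with $\tilde Z_j=\chi_jZ_j$ in place of $Z_j$, and $\tilde Z_0=0$. This solves the discrete continuity equation. We write
\[
\tilde g_j:=\tau^{-1}(\tilde Z_j-\tilde Z_{j-1})=\chi_jg_j+\tau^{-1}Z_{j-1}(\chi_j-\chi_{j-1}),
\]
where the last term is absent for $j=1$. For $j\ge2$, we have $S_j\le\sqrt2\,S_{j-1}$ and $0\le\chi_j-\chi_{j-1}\lesssim\chi_j\,s/(jS_j)$. This difference vanishes for $s\le S_{j-1}$. Step 1 therefore gives the analog of \eqref{eq:cut}:
\[
0\le\tilde g_j\lesssim(1+s/S_j)\chi_jg_j,\qquad|\tilde g_j-g_j|\lesssim s^{-1/2}\mathbf 1_{s\ge S_j/2}.
\]
As before, $(\hat G^j,\hat q^j)$ differs from \eqref{eq:subh} by $O(S_j^{-d/4})$ in norm.

For $j'$ as in \eqref{eq:harnack}, we have $\hat G^{j'}\succeq\int_0^\infty Y_{s^+}\,\chi_{j'}(s^+)\,\nu_{j'}(s^+)\rd s$. Since $\tau^2\le S_j$, we also have $\chi_j(s)^2/\chi_{j'}(s^+)\lesssim e^{-s/(2S_j)}$. We use \eqref{eq:harnack}, \eqref{eq:fisherh}, and $G_{c,\alpha}\succeq G_\alpha/2$. They bound the contribution of the $j$th time step to $\JJ_N$ by
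\[
C\tau\max_{j'}\int_0^\infty\frac{\tilde g_j(s)^2}{s^+\,\chi_{j'}(s^+)\,\nu_{j'}(s^+)}\rd s\lesssim\frac\tau{t_j}\int_0^\infty(1+s/S_j)^2e^{-s/(2S_j)}g_j\rd s\lesssim\frac{\tau\sqrt{S_j}}{t_j}.
\]
Summing over $j\le M$ gives the discrete version of \eqref{eq:layer}. We proceed in the same way at $t=1$.

\smallskip\noindent\emph{Step 4 (gluing).}
Let $U_0=\hat G_\delta$ and $U_1=\hat G_{1-\delta}$ be the smooth densities from Appendix \ref{app:A}. The central limit theorem gives $Z_M(s)\to Z_\delta(s)$ as $N\to\infty$. Hence each Fourier coefficient of $\hat G^M$ converges to that of $U_0$. These coefficients are bounded by $C(e^{-c\delta|\xi|}+e^{-c\delta^2|\xi|^2})$. Thus $\hat G^M\to U_0$ uniformly on the grid, and likewise $\hat G^{N-M}\to U_1$.

Fix $0<\ep'<\ep$, both small. We restrict $\hat\mu$ to $[\delta,1-\delta]$, extend it constantly in time with zero momentum, and mollify it in $(t,x)$ at scale $\ep'$. We then take the convex combination with weight $\ep'$ on a constant positive definite density, chosen with the same mass in the balanced case. The result is a smooth, uniformly positive solution of the continuity equation on $[\delta-\ep',1-\delta+\ep']$. Its endpoints tend uniformly to $U_0$ and $U_1$ as $\ep'\to0$. By convexity, its action is at most that of $\hat\mu$.

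We rescale this curve in time to $[t_{M'},t_{N-M'}]$, where $M'=M+\lceil\ep N\rceil$. We sample it as in \cite{LZ2}: densities and source terms are averaged against $\phi_v$, fluxes are averaged over simplices, and momenta are also averaged over each time step. Testing with $\phi_v$ shows that the discrete continuity equation holds exactly. As $N\to\infty$, the action and the norm of this piece converge to their continuous values. These values are at most $(1+C\ep)\JJ(\hat\mu)$ and $C(\lambda\omega(\lambda))^{1/2}+o(1)$, respectively, as $\ep'\to0$.

It remains to fill the two gaps of $\lceil\ep N\rceil$ steps. Let $\vartheta$ bound the uniform distance between the densities at the two ends of a gap. Then $\vartheta\to0$ as $N\to\infty$ and then $\ep'\to0$. If $\beta>0$, we interpolate the square roots of the densities linearly, with zero flux and optimal copies of the source term. By \cite[Lemma 4.3]{LZ2}, on a unit time interval this joins $G$ to $G'$ with action at most $2\beta^{-1}\sigma^d\sum_v|\sqrt{G_v}-\sqrt{G_v'}|^2$. By the Powers--St{\o}rmer inequality and time scaling, the action in the gap is $O(\vartheta/\ep)$. If $\beta=0$, then $U_i>0$, and we interpolate the densities linearly. As flux we take the discrete gradient that solves the continuity equation, which has norm $O(\vartheta/\ep)$ by the Poincar\'e inequality. The action is then $O(\vartheta^2/\ep)$, with a constant depending on $\min U_i$.

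In both cases, the densities in the gaps are bounded independently of $N$, $\ep$, and $\ep'$. By \eqref{eq:qbound}, the action and the norm of these pieces can be made arbitrarily small, by choosing first $\ep$ and then $\ep'$. Let $\hat\mu_N$ be the concatenation of all the pieces. Adding the estimates as in Step 5 of Appendix \ref{app:A} proves the lemma.\qed

\end{document}
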